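\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,framed}

\newcommand{\R}{{\bf R}}
\newcommand{\N}{{\bf N}}
\newcommand{\D}{{\bf D}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cC}{{\cal C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\hz}{\hat{\zeta}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\win}[2]{\langle #1\rangle_{#2}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\case}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{\Large\bf The Adaptive Servomechanism Problem Revisited:
Linear-Like Regulation When Neither the Plant nor the Exosystem Is Known}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

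\begin{abstract}
A linear regulator removes a persistent disturbance by means of an exact model
of the exosystem that generates it. Adaptive regulators do without this model,
but they ask for a known, stable or minimum phase plant, or for sufficiently
rich data, and their guarantees are not uniform. Here we consider a square
multivariable plant and an exosystem whose parameters are only known to lie in a
compact set. We construct one controller under which the tracking error obeys
the same kind of bound as under a linear regulator designed with full knowledge:
an exponentially decaying term due to the initial condition, plus a convolution
of the part of the disturbance which the exosystem does not explain. The
constants do not depend on the amplitudes of the exogenous modes or on the
spacing of their frequencies, and neither probing nor persistent excitation is
used. We need every admissible plant to be stabilizable and to have no zero at a
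mode of any admissible exosystem, and we prove that this is also necessary, even
for a purely asymptotic form of robust regulation. The design tolerates drifting
parameters, remains exact under small unmodelled linear dynamics, and carries
over to continuous time.
\end{abstract}

\section{Introduction}

In the servomechanism problem a controller must drive a tracking error to zero
in spite of references and disturbances produced by an autonomous system, the
exosystem. For known linear models the problem was settled in the 1970s
\cite{davison,francis}: the plant must be stabilizable and detectable and must
have no zero at a mode of the exosystem, and the controller must contain a copy
of those modes. The resulting loop is linear time-invariant (LTI), so the error
decays exponentially and responds to noise with a bounded gain, however large
the exogenous signal may be.

Adaptive versions of the problem have been studied since the early 1980s, e.g.
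see \cite{goodwinchan,elliott,bodson}. Most results with an unknown exosystem
fall into two groups. In the first the plant is known. Exponential convergence
in the absence of noise is proven in \cite{marinosan}; multivariable plants and
additional disturbances are handled in \cite{bin} under persistent excitation;
and mean-square convergence in Gaussian noise, with no bound on the number of
frequencies, is obtained in \cite{liweiss}. In the second group the plant is
uncertain, but it is minimum phase \cite{serrani,marinotomei} or stable
\cite{wang}. The closest work that we know of is \cite{datadriven}, which points
out that the case of an unknown plant and an unknown exosystem had remained
open. There a stabilizer is computed from an offline experiment, and asymptotic
regulation is proven under excitation conditions. None of these papers recovers
the uniform bounds of the LTI theory, and we have not found such bounds for an
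unknown exosystem even when the plant is known.

When the exosystem is absent or known, LTI-like behaviour is available.
Supervisory control provides a form of it for set-points \cite{morse}. Miller
\cite{miller} showed that a classical pole placement controller yields
exponential stability and a convolution bound, provided that the projection
algorithm is used in its ideal form, with no regularizing constant. The reason
is that the ideal estimator does not see the scale of the data: it reacts as
strongly to a small signal as to a large one, so on every interval on which the
noise is relatively small there is a fixed budget of significant prediction
errors. The approach was extended to non-convex parameter sets and to sinusoids
of known frequency in \cite{millershahab,shahab}.

In this paper we use Miller's idea to solve the problem in which both the plant
and the exosystem are unknown. The obstacle is that a regulated loop never comes
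to rest. The input has to stay large while the error becomes small, and the
input then acts in the estimator just like the constant which was removed in
\cite{miller}. We therefore measure prediction errors against the distance from
a steady state instead of the size of the regressor, and we project onto the
parameters which fit several samples instead of one. We prove that
\begin{itemize}
\item[(i)] the closed loop satisfies a linear-like bound, uniformly over the
parameter set (Theorem 1);
\item[(ii)] our assumption is necessary (Theorem 2), and it can be strictly
stronger than solvability of the problem for each parameter value;
\item[(iii)] slow parameter drift and unmodelled dynamics are tolerated
(Theorems 3 and 4); and
\item[(iv)] results (i) and (ii) also hold in continuous time (Theorem 5).
\end{itemize}

Several ingredients are borrowed. The scale-invariant estimator, the division of
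time into good and bad parts, and the derivation of robustness from a
linear-like bound come from \cite{miller}, see also \cite{shahab2}. Fitting
several samples at once is the idea of the affine projection algorithm
\cite{ozeki}. Discarding falsified parameters is used in \cite{zhivo}, and the
use of a packing number to count the large moves of a nearest consistent
estimate appears in \cite{ho}. The commutativity of filters is exploited for
signals obeying an unknown recurrence in \cite{juditsky}, and the treatment of
slow variation goes back to \cite{desoer}. The main new step is Lemma 3, which
compares two candidate models by a bound that does not involve the amplitude of
the steady state.

We close this section with notation. We write $\|\cdot\|$ for the Euclidean norm
and the induced matrix norm, and $\D$ for the closed unit disk. The unit delay
is denoted by $q$, so $(qv)(t)=v(t-1)$. For a signal $v$ and $k\in\N$, the column
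vector of its last $k$ values is
\[
\win{v}{k}:=(qv,\;q^2v,\;\dots,\;q^kv).
\]
We omit the time argument from relations which hold at each time. The symbol
$\gamma$ stands for a constant which depends only on the parameter set and on
the functions chosen in Lemma 1; its value may change from line to line.

\section{The Setup}

We consider the plant
\begin{equation}
A(q)y=B(q)u+d,\qquad
A(q)=I+\sum_{i=1}^nA_iq^i,\quad B(q)=\sum_{i=1}^nB_iq^i,
\label{plant}
\end{equation}
where $y(t)\in\R^m$ is the measured tracking error, $u(t)\in\R^m$ is the control
input, and $d(t)\in\R^m$ collects all exogenous signals; a reference $y^*$
contributes the term $-A(q)y^*$ to $d$. Any observable, strictly proper, square
state-space model can be put in this form with a deadbeat observer. The
exosystem is described by a real scalar polynomial
\[
E(q)=1+E_1q+\cdots+E_rq^r,\qquad r\ge1,\quad E_r\neq0,
\]
with all of its zeros in $\D$. The solutions of $Ed=0$ are combinations of the
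signals $t^k\xi^{-t}$ with $E(\xi)=0$; they include steps, ramps, sinusoids and
growing exponentials, and no non-zero solution tends to zero. An exosystem of
lower order is covered if its polynomial divides $E$.

We identify $\theta=(A,B,E)$ with its vector of coefficients. The true value
$\theta^*=(A^*,B^*,E^*)$ is unknown, but it lies in a known compact set $\cS$ of
such triples. We do not require $\cS$ to be convex. The signal $d$ is arbitrary,
and we call
\[
w:=E^*(q)d
\]
the {\bf unexplained disturbance}. The stored data is
$\phi:=(\win{y}{n+2r},\win{u}{n+2r})$, with an arbitrary initial value
$\phi(0)=\phi_0$. For $-r\le t<0$ we take (\ref{plant}) as the definition of
$d(t)$.

\begin{framed}
\noindent{\bf Assumption 1:} For all $\theta=(A,B,E)$ and $\theta'=(A',B',E')$
in $\cS$:

(i) $\rank\,[A(\xi)\;\;B(\xi)]=m$ for every $\xi\in\D$;

(ii) $\det B(\xi)\neq0$ at every zero $\xi$ of $E'$.
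\end{framed}

Part (i) is stabilizability. For $\theta'=\theta$, part (ii) is the classical
non-resonance condition. Hence, if $\cS$ is the product of a set of plants and a
set of exosystems, then Assumption 1 says only that the problem could be solved
if $\theta^*$ were known. By compactness we can fix $\ul\in(0,1)$ so that the
rank condition in (i) holds for all $|\xi|\le1/\ul$ and all $\theta\in\cS$.

An LTI regulator drives $y$ and $E^*u$ to zero; the second property means that
$u$ eventually contains nothing but modes of the exosystem. Accordingly, for
$\theta=(A,B,E)$ we define the {\bf regulation state}
\[
\zeta_\theta:=(\win{y}{n+2r},\;\win{Eu}{n+r}),
\]
which is a linear function of $\phi$. Our goal is a linear-like bound on
$\zeta_{\theta^*}$ in terms of $\phi_0$ and $w$.

\subsection{Parameter Estimation}

The {\bf prediction error} of $\theta=(A,B,E)$ is
\[
e_\theta:=E(q)[A(q)y-B(q)u].
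\]
It can be computed from the data for $t\ge-r$, and $e_{\theta^*}=w$.

The ideal projection algorithm moves to the nearest parameter vector for which
the latest prediction error is zero. In a linear regression, the length of this
move is the prediction error divided by the norm of the regressor. Now suppose
that $d$ is a sinusoid of amplitude $R$ and that the error is much smaller than
$R$. The regressor contains $u$, so its norm is of order $R$ and the estimate
barely moves. The scale invariance on which \cite{miller} rests is therefore of
no help; indeed, the step tracking simulation in that paper shows the estimates
degrading in the presence of a set-point.

\subsection{Revised Parameter Estimation}

We keep the principle of least change, but alter the set onto which we project.
Define the misfit of $\theta$ over the latest $r+1$ samples by
\[
\nu_\theta(t):=\|(e_\theta(t),\;\win{e_\theta}{r}(t))\|.
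\]
The estimator maintains an estimate $\hth(t)$, a compact set
$\cS(t)\subset\cS$ which contains it, and a scale $\sigma(t)\ge0$. We write
$\hz(t):=\zeta_{\hth(t)}(t)$, and we use a family of norms $|\cdot|_\theta$
which is specified in Lemma 1 below. The design parameters are
$\lambda_1\in(\ul,1)$, $\eps\in(0,1]$ and $N\in\N$.

We start from $\cS(0)=\cS$, any $\hth(0)=\theta_0\in\cS$, and
$\sigma(0)=|\hz(0)|_{\theta_0}$. Once $y(t)$ has been measured we form
\[
\cC(t):=\{\theta\in\cS:\;\nu_\theta(t)\le\eps\sigma(t)\}.
\]
Step $t$ is called a {\bf reset} if $\cS(t)\cap\cC(t)$ is empty or if $N$
divides $t+1$. The update is
\begin{align}
\cS(t+1)&=\begin{cases}\cS&\text{if $t$ is a reset,}\\
\cS(t)\cap\cC(t)&\text{otherwise,}\end{cases}\label{est1}\\
\hth(t+1)&=\text{a point of $\cS(t+1)$ nearest to $\hth(t)$,}\label{est2}\\
\sigma(t+1)&=\max\{\lambda_1\sigma(t),\;|\hz(t+1)|_{\hth(t+1)}\},\label{est3}
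\end{align}
with ties broken lexicographically. A reset leaves the estimate unchanged. The
periodic resets ensure that only finitely many samples are stored. Multiplying
all of the data by a positive constant has no effect on the estimates.

\subsection{Properties of the Estimation Algorithm}

We call step $t$ {\bf regular} if $t\ge1$, neither $t-1$ nor $t$ is a reset, and
$\|\hth(t+1)-\hth(t)\|\le\eps$. Let $M(\eps)$ be the largest number of points of
$\cS$ whose mutual distances all exceed $\eps$; it is finite because $\cS$ is
compact. The next result plays the role of the energy inequality in
\cite{miller}.

\begin{framed}
\begin{prop}
Let $0\le a\le b$ be integers, and suppose that some parameter vector belongs to
$\cC(t)$ for every $t\in[a,b)$. Then the number of steps in $[a,b)$ which are
not regular is at most
\[
(M(\eps)+2)\Big(3+\frac{b-a}{N}\Big).
\]
\end{prop}
\end{framed}

\pf See the Appendix. $\Box$

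\subsection{The Control Law}

For every $\theta=(A,B,E)$ and for any data we have
\begin{equation}
y=(I-EA)y+B(Eu)+e_\theta=:C_\theta\zeta_\theta+e_\theta.
\label{out}
\end{equation}
The vector $\zeta_\theta(t+1)$ is obtained from $\zeta_\theta(t)$ by shifting
its two parts and inserting $y(t)$ and $(Eu)(t)$. Hence
\begin{equation}
\zeta_\theta(t+1)=F_\theta\zeta_\theta(t)+G\,(Eu)(t)+He_\theta(t),
\label{key}
\end{equation}
where $G$ and $H$ are constant and $F_\theta$ is continuous in $\theta$.

\begin{framed}
\begin{lemma}
There are continuous functions $K_\theta$ and $P_\theta=P_\theta^T\ge I$ on
$\cS$ so that, with $\Lambda_\theta:=F_\theta+GK_\theta$ and
$|x|_\theta:=(x^TP_\theta x)^{1/2}$,
\[
|\Lambda_\theta x|_\theta\le\ul\,|x|_\theta\quad\text{for all $x$ and all }\theta\in\cS.
\]
\end{lemma}
\end{framed}

\pf See the Appendix. $\Box$

\medskip
We use certainty equivalence: with $\hat E_i(t)$ denoting the exosystem
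coefficients in $\hth(t)$, we set
\begin{equation}
u(t)=-\sum_{i=1}^r\hat E_i(t)u(t-i)+K_{\hth(t)}\hz(t).
\label{con}
\end{equation}
In other words, $(Eu)(t)=K_\theta\zeta_\theta(t)$ for $\theta=\hth(t)$. The
complete controller is (\ref{est1})--(\ref{est3}) together with (\ref{con}).

\section{Preliminary Analysis}

A change in the estimate of $E$ multiplies the large signal $u$, so it is not
clear that a small change in $\hth$ has a small effect on $\hz$. We now show
that it does, as long as the old and the new estimates both fit the recent data.
We first express non-resonance as an inequality.

\begin{framed}
\begin{lemma}
If $\det B$ does not vanish at any zero of $E$, then there is a constant $c$ so
that every $\R^m$-valued signal $g$ satisfies
\[
\|\win{g}{n+r}\|\le c\,(\|\win{Bg}{r}\|+\|\win{Eg}{n}\|).
\]
Under Assumption 1, one constant serves for all $B$ and $E$ which occur in
$\cS$, whether or not they belong to the same triple.
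\end{lemma}
\end{framed}

\pf See the Appendix. $\Box$

\begin{framed}
\begin{lemma}
For all $\theta,\theta'\in\cS$ and any data, with $h:=e_\theta-e_{\theta'}$ we
have
\begin{align}
\|\win{e_\theta}{r}\|&\le\gamma\|\zeta_\theta\|,\label{L0}\\
\|h\|&\le\gamma\,(\|\win{h}{r}\|+\|\theta-\theta'\|\,\|\zeta_\theta\|),\label{L1}\\
\|\zeta_{\theta'}-\zeta_\theta\|&\le\gamma\,(\|\win{h}{r}\|+\|\theta-\theta'\|\,\|\zeta_\theta\|).\label{L2}
\end{align}
\end{lemma}
\end{framed}

\pf Since $e_\theta=EAy-B(Eu)$, the vector $\win{e_\theta}{r}$ is a linear
function of $\zeta_\theta$ with bounded coefficients, which gives (\ref{L0}).

Put $\tilde A:=EA-E'A'$ and $\tilde B:=EB-E'B'$, so that
$h=\tilde Ay-\tilde Bu$. These polynomials have degree at most $n+r$, no
constant term, and coefficients bounded by $\gamma\|\theta-\theta'\|$. The
scalar polynomial $E$ commutes with them, so
\[
h+\sum_{i=1}^rE_iq^ih=Eh=\tilde A(Ey)-\tilde B(Eu).
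\]
The right-hand side involves only $\win{Ey}{n+r}$ and $\win{Eu}{n+r}$, whose
norms are at most $\gamma\|\zeta_\theta\|$. This proves (\ref{L1}).

Now put $g:=(E'-E)u$, so that
$\zeta_{\theta'}-\zeta_\theta=(0,\win{g}{n+r})$. Direct substitution gives
\begin{equation}
Eg=(E'-E)(Eu),\qquad B'g=h-\tilde Ay+(B-B')(Eu).
\label{gid}
\end{equation}
Consequently
\[
\|\win{Eg}{n}\|\le\gamma\|\theta-\theta'\|\,\|\zeta_\theta\|,\qquad
\|\win{B'g}{r}\|\le\|\win{h}{r}\|+\gamma\|\theta-\theta'\|\,\|\zeta_\theta\|.
\]
Lemma 2, applied to the pair $(B',E)$, yields (\ref{L2}). $\Box$

\medskip
Notice that the last line pairs the plant of one model with the exosystem of
another. We also record a consequence of (\ref{L0}), (\ref{L2}) and the
boundedness of $\cS$:
\begin{equation}
\|\zeta_{\theta'}\|\le\gamma\,(\|\zeta_\theta\|+\|\win{e_{\theta'}}{r}\|).
\label{L3}
\end{equation}
The following result contains all that we need to know about the closed-loop
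dynamics.

\begin{framed}
\begin{prop}
Suppose that the control law (\ref{con}) is applied at step $t$, and let
$\theta=\hth(t)$. For every $\theta'\in\cS$, with
\[
\kappa:=\|\win{e_\theta}{r}(t)\|+\nu_{\theta'}(t)+\|\theta-\theta'\|\,\|\zeta_\theta(t)\|,
\]
we have
\begin{align}
\|\zeta_\theta(t+1)\|&\le\gamma\,(\|\zeta_\theta(t)\|+\nu_{\theta'}(t)),\label{P1}\\
\|\zeta_{\theta'}(t+1)-\Lambda_\theta\zeta_\theta(t)\|&\le\gamma\kappa.\label{P2}
\end{align}
\end{prop}
\end{framed}

\pf Let $h=e_\theta-e_{\theta'}$. Clearly $\|\win{h}{r}(t)\|\le\kappa$, so
(\ref{L1}) gives $\|h(t)\|\le\gamma\kappa$. Hence
$\|\win{h}{r}(t+1)\|\le\gamma\kappa$ and $\|e_\theta(t)\|\le\gamma\kappa$, and
(\ref{key}) gives
\begin{equation}
\|\zeta_\theta(t+1)-\Lambda_\theta\zeta_\theta(t)\|\le\gamma\kappa.
\label{frozen}
\end{equation}
By (\ref{L0}) we have $\kappa\le\gamma(\|\zeta_\theta(t)\|+\nu_{\theta'}(t))$,
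so (\ref{P1}) follows. From (\ref{frozen}) we also get
$\|\theta-\theta'\|\,\|\zeta_\theta(t+1)\|\le\gamma\kappa$. Thus (\ref{L2}) at
time $t+1$ shows that
$\|\zeta_{\theta'}(t+1)-\zeta_\theta(t+1)\|\le\gamma\kappa$, which together with
(\ref{frozen}) proves (\ref{P2}). $\Box$

\section{The Main Result}

\begin{framed}
\begin{theorem}
Suppose that Assumption 1 holds. For every $\lambda\in(\ul,1)$ there are design
parameters $\lambda_1,\eps,N$ and a constant $c$ so that, for all
$\theta_0,\theta^*\in\cS$, every $\phi_0$ and every $d$, the closed loop formed
by the plant (\ref{plant}) and the controller (\ref{est1})--(\ref{est3}),
(\ref{con}) satisfies
\begin{equation}
\|\zeta_{\theta^*}(t)\|\le c\lambda^t\|\phi_0\|
+c\max_{0\le j<t}\lambda^{t-j}\|w(j)\|,\qquad t\ge0.
\label{main}
\end{equation}
\end{theorem}
\end{framed}

\begin{remark}
Since $\zeta_{\theta^*}(t+1)$ contains $y(t)$ and $(E^*u)(t)$, we obtain the
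convolution bound
\[
\|y(t)\|+\|(E^*u)(t)\|\le2c\lambda^t\|\phi_0\|
+2c\sum_{j=0}^t\lambda^{t-j}\|(E^*d)(j)\|,
\]
and with it a bounded gain from $w$ to $y$ in every $p$-norm. If $d=d_0+v$ with
$E^*d_0=0$, then $w=E^*v$. So the error decays exponentially when $v=0$, and in
general $\limsup\|y(t)\|$ is at most a constant times $\limsup\|v(t)\|$. This
constant does not depend on $d_0$, whose modes may be huge, tiny, absent, or
arbitrarily close to each other.
\end{remark}

\begin{remark}
Lemma 2 with $g=u$, together with (\ref{plant}), gives
$\|\win{u}{n+r}\|\le\gamma(\|\zeta_{\theta^*}\|+\|\win{d}{r}\|)$. Hence a
bounded $d$ produces a bounded input, again with a linear gain. We make no claim
that $\hth(t)$ converges.
\end{remark}

\begin{remark}
Any sequence $y$, together with the input that the controller produces from it,
is a closed-loop trajectory of every plant in $\cS$: simply define $d:=Ay-Bu$.
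Therefore, whatever system generates $y$, the bound (\ref{main}) holds for all
$\theta\in\cS$ at once, with $(\zeta_\theta,e_\theta)$ in place of
$(\zeta_{\theta^*},w)$.
\end{remark}

\pf Fix $\lambda\in(\ul,1)$ and $\lambda_1\in(\ul,\lambda)$. We will choose
$\eps$ first and $N$ second; the constants $\gamma_1$ and $\gamma_2$ below
depend on neither. By construction,
$\|\hz(t)\|\le|\hz(t)|_{\hth(t)}\le\sigma(t)$.

We begin with a regular step $t$. Let $\theta=\hth(t)$ and $\theta'=\hth(t+1)$.
Since neither $t-1$ nor $t$ is a reset, we have $\theta\in\cC(t-1)$ and
$\theta'\in\cC(t)$, so
\[
\|\win{e_\theta}{r}(t)\|\le\nu_\theta(t-1)\le\eps\sigma(t-1)\le\frac{\eps}{\lambda_1}\sigma(t),
\qquad\nu_{\theta'}(t)\le\eps\sigma(t).
\]
Also $\|\theta-\theta'\|\le\eps$. Thus $\kappa\le3\eps\sigma(t)/\lambda_1$ in
Proposition 2, and by (\ref{P2}) and Lemma 1 there is a constant $\gamma_1$ with
\[
|\hz(t+1)|_\theta\le(\ul+\gamma_1\eps)\,\sigma(t).
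\]
Because $P_\theta\ge I$ is uniformly continuous on $\cS$, we have
$|x|_{\theta'}\le(1+\omega(\eps))|x|_\theta$ whenever
$\|\theta-\theta'\|\le\eps$, where $\omega(\eps)\to0$ as $\eps\to0$. We now fix
$\eps\in(0,1]$ so that $(1+\omega(\eps))(\ul+\gamma_1\eps)\le\lambda_1$. Then
(\ref{est3}) gives
\begin{equation}
\sigma(t+1)=\lambda_1\sigma(t)\quad\text{at every regular step.}
\label{reg}
\end{equation}

Next we consider an arbitrary step. If it is not a reset, then
$\hth(t+1)\in\cC(t)$, and (\ref{P2}) with $\theta'=\hth(t+1)$, together with
(\ref{L0}), gives $\|\hz(t+1)\|\le\gamma\sigma(t)$. If it is a reset, then
$\hth(t+1)=\hth(t)$, and (\ref{P1}) with $\theta'=\theta^*$ gives
$\|\hz(t+1)\|\le\gamma(\sigma(t)+\nu_{\theta^*}(t))$. So there is a constant
$\gamma_2\ge1$ with
\begin{equation}
\sigma(t+1)\le\gamma_2\,(\sigma(t)+\nu_{\theta^*}(t)),\qquad t\ge0.
\label{crude}
\end{equation}

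Following \cite{miller}, we now split the time axis according to the relative
size of the noise:
\[
S_{good}:=\{t\ge0:\nu_{\theta^*}(t)\le\eps\sigma(t)\},\qquad
S_{bad}:=\{t\ge0:\nu_{\theta^*}(t)>\eps\sigma(t)\}.
\]

\case{Case 1:} $t\in S_{bad}$.

Here (\ref{crude}) immediately gives
\begin{equation}
\sigma(t+1)\le\gamma_2\Big(1+\frac1\eps\Big)\nu_{\theta^*}(t).
\label{bad}
\end{equation}

\case{Case 2:} $[a,b)\subset S_{good}$.

Here $\theta^*\in\cC(t)$ for every $t\in[a,b)$, so Proposition 1 applies. By
(\ref{crude}), a step which is not regular multiplies $\sigma$ by at most
$2\gamma_2$. Together with (\ref{reg}) this yields
\[
\sigma(b)\le\lambda_1^{b-a}
\Big(\frac{2\gamma_2}{\lambda_1}\Big)^{(M(\eps)+2)(3+(b-a)/N)}\sigma(a).
\]
We fix $N$ so large that
$(2\gamma_2/\lambda_1)^{(M(\eps)+2)/N}\le\lambda/\lambda_1$. With
$\gamma_3:=(2\gamma_2/\lambda_1)^{3(M(\eps)+2)}$ we obtain
\begin{equation}
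\sigma(b)\le\gamma_3\lambda^{b-a}\sigma(a).
\label{good}
\end{equation}

\medskip
It remains to combine the two cases. Let $t\ge0$. If $[0,t)\subset S_{good}$,
we use (\ref{good}) on that interval. Otherwise, let $j$ be the last element of
$S_{bad}$ in $[0,t)$; we use (\ref{bad}) at $j$ and (\ref{good}) on $[j+1,t)$.
In both situations
\begin{equation}
\sigma(t)\le\gamma_3\lambda^t\sigma(0)+\gamma_2\gamma_3\Big(1+\frac1\eps\Big)
\max_{0\le j<t}\lambda^{t-1-j}\nu_{\theta^*}(j).
\label{sig}
\end{equation}
By (\ref{L3}),
$\|\zeta_{\theta^*}(t)\|\le\gamma(\sigma(t)+\|\win{w}{r}(t)\|)$. Finally,
$\nu_{\theta^*}(j)\le\sum_{i=0}^r\|w(j-i)\|$, while $\sigma(0)$ and the values
$\|w(j)\|$ for $-r\le j<0$ are at most $\gamma\|\phi_0\|$. Substituting these
bounds gives (\ref{main}). $\Box$

\section{Necessity of the Assumption}

Assumption 1(ii) compares plants and exosystems which may never occur together,
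so it might look like an artifact of our method. We now show that no controller
can do without it. By a controller we mean any rule which determines $u(t)$ from
$\phi_0$ and $y(0),\dots,y(t)$. We say that it {\bf regulates} $\cS$ if, for
every plant and exosystem $(A,B,E)\in\cS$, every $\phi_0$ and every $d$,
\[
Ed\to0\quad\Longrightarrow\quad y\to0\ \text{ and }\ Eu\to0.
\]
No rate, gain or uniformity is demanded.

\begin{framed}
\begin{theorem}
There is a controller which regulates $\cS$ if and only if Assumption 1 holds.
In that case there is also one which provides the bound (\ref{main}).
\end{theorem}
\end{framed}

\pf Sufficiency follows from Theorem 1. Suppose now that some controller
regulates $\cS$, and let $\theta,\theta'\in\cS$.

\case{Step 1:} $\det B$ does not vanish at a zero of $E$.

Suppose that $E(\xi)=0$ and $a^TB(\xi)=0$ for a complex vector $a\ne0$. Write
$E=(1-q/\xi)\bar E$ and $a^TB=(1-q/\xi)\beta$ with polynomials $\bar E$ and
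$\beta$. Then (\ref{plant}) gives
\[
\bar Ea^Td=\bar Ea^TAy-\beta(Eu),
\]
so $\bar Ea^Td\to0$ whenever $Ed\to0$. The real solutions of the scalar equation
$E\delta=0$ span a complex space of dimension $r$, and $\bar E$ has degree
$r-1$, so one of them has $\bar E\delta\ne0$. As $(1-q/\xi)\bar E\delta=0$, the
signal $\bar E\delta$ is a non-zero multiple of $\xi^{-t}$ and does not tend to
zero. Taking $d=\delta b$, with $b$ real and $a^Tb\ne0$, gives a contradiction.

\case{Step 2:} $\det B$ does not vanish at a zero of $E'$.

Suppose that $E'(\xi)=0$ and $B(\xi)b=0$ with $b\ne0$; we take $b$ real if $\xi$
is real. By Step 1, $E(\xi)\ne0$. The signal
$\bar u(t):={\rm Re}(b\,\xi^{-t})$ satisfies $B\bar u=0$ and $E'\bar u=0$.
Moreover, $E\bar u={\rm Re}(E(\xi)b\,\xi^{-t})$ is a non-zero signal annihilated
by $E'$, so it does not tend to zero.

Apply the controller to $\theta'$ with the disturbance $d':=-B'\bar u$. Since
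$E'd'=0$, we have $y\to0$ and $E'u\to0$. The difference $g:=u-\bar u$ satisfies
$B'g=A'y\to0$ and $E'g\to0$. By Step 1 we may apply Lemma 2 to $(B',E')$, and so
$g\to0$.

The same pair $(y,u)$ is the closed-loop response of $\theta$ to the disturbance
$d:=Ay-Bu=Ay-Bg$, which tends to zero. Hence $Eu\to0$, and therefore
$E\bar u=Eu-Eg\to0$. This is a contradiction.

\case{Step 3:} The rank condition holds.

Suppose that $a^T[A(\xi)\;\;B(\xi)]=0$ with $a\ne0$ and $\xi\in\D$. Since
$A(0)=I$, we have $\xi\ne0$. Write $a^TA=(1-q/\xi)\alpha$ and
$a^TB=(1-q/\xi)\beta$, and put $\chi:=\alpha y-\beta u$. Let $d(t)=0$ for
$t\ge0$; then $\chi(t)=\xi^{-t-1}\chi(-1)$. As $\alpha(0)=a^T$, we can choose
$\phi_0$ so that $\chi(-1)\ne0$, in which case $\chi$ does not tend to zero. On
the other hand, $y\to0$, $Eu\to0$ and $Bu=Ay\to0$, so $u\to0$ by Step 1 and
Lemma 2. Hence $\chi\to0$, a contradiction. $\Box$

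\section{Tolerance to Time-Variations}

In this section and the next we fix $\lambda$ and the controller of Theorem 1,
and we allow $\gamma$ to depend on these choices and on the decay rate in the
statement being proven.

Suppose that the plant and the exosystem drift. Let
$\theta^*(t)=(A^t,B^t,E^t)\in\cS$ satisfy
$\|\theta^*(t+1)-\theta^*(t)\|\le\mu$ for $t\ge-r$, and let
\begin{equation}
(A^t(q)y)(t)=(B^t(q)u)(t)+d(t),\qquad w(t):=(E^t(q)d)(t).
\label{tv}
\end{equation}
As before, the first equation defines $d(t)$ for $-r\le t<0$. The next result
shows that the drift acts like a noise whose size is the drift rate times the
size of the disturbance.

\begin{framed}
\begin{theorem}
For every $\lambda_2\in(\lambda,1)$ there are constants $\bar\mu>0$ and $c_1$ so
that, if $\mu\le\bar\mu$, then every closed-loop trajectory of (\ref{tv})
satisfies
\[
\|\zeta_{\theta^*(t)}(t)\|\le c_1\lambda_2^t\|\phi_0\|
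+c_1\max_{0\le j<t}\lambda_2^{t-j}\big(\|w(j)\|+\mu\|\win{d}{r}(j)\|\big),
\qquad t\ge0.
\]
\end{theorem}
\end{framed}

\pf Put $z(j):=\|\zeta_{\theta^*(j)}(j)\|$ and
$\psi(j):=\|(\win{y}{n+r}(j),\win{u}{n+r}(j))\|$. Let $0\le j\le t$ and
$j-r\le i\le j$. The polynomials $A^t-A^i$ and $B^t-B^i$ have no constant term,
so
\begin{equation}
\|(A^ty-B^tu)(i)-d(i)\|\le\gamma\mu(t-i)\psi(j).
\label{drift}
\end{equation}
The polynomial $E^t-E^j$ has no constant term either, and
$\|\win{d}{r}(j)\|\le\gamma\psi(j)$. Hence
\begin{equation}
\|e_{\theta^*(t)}(j)-w(j)\|\le\gamma\mu(t-j+r)\psi(j).
\label{drift2}
\end{equation}
Next, Lemma 2 for $(B^j,E^j)$ and (\ref{drift}) with $t=j$ give
$\psi(j)\le\gamma(z(j)+\|\win{d}{r}(j)\|+\mu\psi(j))$. For small $\mu$ it
follows that
\begin{equation}
\psi(j)\le\gamma(z(j)+\|\win{d}{r}(j)\|).
\label{drift3}
\end{equation}
By Remark 3, at time $t$ we may use (\ref{main}) with the fixed parameter
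$\theta^*(t)$. We substitute (\ref{drift2}) and (\ref{drift3}), and use
$(k+r)\lambda^k\le\gamma\lambda_2^k$. With
$Z(t):=\max_{0\le j\le t}\lambda_2^{-j}z(j)$, this gives
\[
Z(t)\le\gamma\|\phi_0\|+\gamma\max_{0\le j<t}\lambda_2^{-j}
\big(\|w(j)\|+\mu\|\win{d}{r}(j)\|\big)+\gamma\mu Z(t).
\]
The result follows on choosing $\bar\mu$ so that $\gamma\bar\mu\le1/2$. $\Box$

\section{Tolerance to Unmodelled Dynamics}

An LTI regulator remains exact when the plant is perturbed, even if its order
changes. Our controller shares this property. Consider
\begin{equation}
A^*y=B^*u+d+\Delta(q)\begin{bmatrix}y\\u\end{bmatrix},\qquad
\Delta(q)=\sum_{k=1}^\infty\Delta_kq^k,\qquad
\sum_{k=1}^\infty\lambda^{-k}\|\Delta_k\|\le\mu.
\label{um}
\end{equation}
We take $y$ and $u$ to be zero before time $-(n+2r)$, we let (\ref{um}) define
$d(t)$ for $-r\le t<0$, and we put $w=E^*d$ as before.

\begin{framed}
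\begin{theorem}
There are constants $\bar\mu>0$ and $c_2$ so that, if $\mu\le\bar\mu$, then
every closed-loop trajectory of (\ref{um}) satisfies (\ref{main}) with $c_2$ in
place of $c$. In particular, $y$ tends to zero exponentially if $w$ is
eventually zero.
\end{theorem}
\end{framed}

\pf Put $\chi:=(E^*y,E^*u)$. Since $E^*$ commutes with $\Delta$, we have
$e_{\theta^*}=w+\Delta(q)\chi$. Now
$\|\chi(i)\|\le\gamma\|\zeta_{\theta^*}(i+1)\|$ for $i\ge0$, and
$\|\chi(i)\|\le\gamma\|\phi_0\|$ for $i<0$. With
$Z(t):=\max_{0\le j\le t}\lambda^{-j}\|\zeta_{\theta^*}(j)\|$, it follows that
\[
\lambda^{-j}\|e_{\theta^*}(j)\|\le\lambda^{-j}\|w(j)\|+\gamma\mu(\|\phi_0\|+Z(j)).
\]
By Remark 3,
\[
Z(t)\le\gamma(1+\mu)\|\phi_0\|+\gamma\max_{0\le j<t}\lambda^{-j}\|w(j)\|+\gamma\mu Z(t),
\]
and again it suffices to take $\gamma\bar\mu\le1/2$. $\Box$

\begin{remark}
Theorem 4 lets us replace the non-convex projection (\ref{est2}) by finitely
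many convex programs. Assumption 1 persists on a compact neighbourhood
$\bar\cS$ of the product of the plants and the exosystems occurring in $\cS$.
The proofs of Theorems 1 and 4 use $E_r\ne0$ but not the location of the zeros
of $E$, and the design parameters and constants which they provide for $\bar\cS$
are valid for each of its compact subsets. Take as the subset the product of a
finite set of plants and a finite union of boxes covering the exosystems. If the
finite set is fine enough, then each plant in $\cS$ is one of its members
perturbed as in (\ref{um}) with $\mu\le\bar\mu$. For a fixed plant $e_\theta$ is
affine in $E$, so the projection is a convex program on each box.
\end{remark}

\section{The Continuous-Time Case}

Consider the plant $\bar A(s)y=\bar B(s)u+\bar d$, where $s=d/dt$, $\bar A$ is
monic of degree $n$, and $\bar B$ has lower degree. The exosystem is given by a
monic scalar polynomial $\bar E(s)$ of degree $r$ with its zeros in
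${\rm Re}\,s\ge0$. We now let $q:=1/(s+1)$ and put
\[
A(q):=q^n\bar A(s),\qquad B(q):=q^n\bar B(s),\qquad E(q):=q^r\bar E(s).
\]
These polynomials have the same form as before, and $E_r=\bar E(-1)\ne0$. In
Assumption 1 we replace $\D$ by the disk $|\xi-\frac12|\le\frac12$, which
corresponds to ${\rm Re}\,s\ge0$. By compactness there is an $\alpha\in(0,1)$
for which the rank condition holds on ${\rm Re}\,s\ge-\alpha$, and we put
$\ul:=e^{-\alpha}$.

The controller contains the filters
\[
\dot y_i=y_{i-1}-y_i,\quad\dot u_i=u_{i-1}-u_i,\quad i=1,\dots,n+2r,\qquad
y_0:=y,\quad u_0:=u.
\]
We interpret $q^iy$ as $y_i$ and $q^iu$ as $u_i$, and define $\phi$,
$\zeta_\theta$ and $e_\theta$ by the earlier formulas. The plant again takes the
form (\ref{plant}), where $(s+1)^nd=\bar d$, and we allow any piecewise
continuous $d$. If $\bar E^*(s)\bar d=0$, then $w=E^*d$ is a polynomial times
$e^{-t}$. Equation (\ref{out}) and Lemmas 2 and 3 are purely algebraic, so they
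remain valid, while (\ref{key}) becomes
\[
\dot\zeta_\theta=(F_\theta-I)\zeta_\theta+G\,(Eu)+He_\theta.
\]
Lemma 1 holds with $\Lambda_\theta:=\exp(F_\theta-I+GK_\theta)$; see the
Appendix.

On $[k,k+1)$ we apply $Eu=K_\theta\zeta_\theta$ with $\theta=\hth(k)$. At the
integer times we use (\ref{est1})--(\ref{est3}), with the misfit
\[
\nu_\theta(k):=\sup_{k\le t<k+1}\|(e_\theta(t),\win{e_\theta}{r}(t))\|.
\]
The closed loop is linear on each such interval, so it has a unique solution for
all $t\ge0$.

\begin{framed}
\begin{theorem}
Suppose that Assumption 1 holds. For every $\lambda\in(\ul,1)$ there are design
parameters and a constant $c_3$ so that, for all $\theta_0,\theta^*\in\cS$,
every $\phi_0$, every $d$ and every real $t\ge0$,
\[
\|y(t)\|+\|(E^*u)(t)\|+\|\zeta_{\theta^*}(t)\|\le c_3\lambda^t\|\phi_0\|
+c_3\sup_{0\le\tau\le t}\lambda^{t-\tau}\|w(\tau)\|.
\]
If Assumption 1 fails, then no causal controller with a well-posed closed loop
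regulates $\cS$.
\end{theorem}
\end{framed}

\pf We first prove Proposition 2 for the step from $k$ to $k+1$. Let
$\theta=\hth(k)$, $h=e_\theta-e_{\theta'}$ and $\bar h=\win{h}{r}$. On $[k,k+1)$,
\[
\dot\zeta_\theta=(F_\theta-I+GK_\theta)\zeta_\theta+H(e_{\theta'}+h),\qquad
\dot{\bar h}=J\bar h+(h,0,\dots,0),
\]
where $J$ is a constant matrix whose only eigenvalue is $-1$, and $h$ obeys
(\ref{L1}). Gronwall's inequality for the pair $(\zeta_\theta,\bar h)$, together
with (\ref{L0}), gives
\begin{equation}
\|\zeta_\theta(t)\|\le\gamma\Big(\|\zeta_\theta(k)\|
+\sup_{k\le\tau\le t}\|(e_{\theta'}(\tau),\win{e_{\theta'}}{r}(\tau))\|\Big),
\qquad k\le t<k+1.
\label{inter}
\end{equation}
Letting $t\to k+1$ proves (\ref{P1}). It also follows that
$\|\theta-\theta'\|\,\|\zeta_\theta(t)\|\le\gamma\kappa$ on $[k,k+1]$. Since
$\|\bar h(k)\|\le\kappa$, Gronwall's inequality for $\bar h$ alone gives
$\|\bar h(t)\|\le\gamma\kappa$ on $[k,k+1]$. Hence $\|h\|$ and $\|e_\theta\|$
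are at most $\gamma\kappa$ on $[k,k+1)$, and the variation of constants formula
gives (\ref{frozen}). As before, (\ref{L2}) at time $k+1$ gives (\ref{P2}).

The filter states are continuous, so
$\|\win{e_\theta}{r}(k)\|\le\nu_\theta(k-1)$. The proof of Theorem 1 therefore
applies without change up to (\ref{sig}). The vector $\win{w}{r}$ is the state
of a filter with matrix $J$ and input $w$, and $\lambda>e^{-1}$, so it obeys a
bound of the required form. By (\ref{sig}), so does $\sigma(k)$. Now
(\ref{inter}) with $\theta'=\theta^*$, followed by (\ref{L3}), bounds
$\zeta_{\theta^*}(t)$ for all $t$, and (\ref{out}) bounds $y(t)$. Finally,
$E^*u=K_\theta\zeta_\theta+g$ with $g=(E^*-E)u$, and the first identity in
(\ref{gid}) gives $\|g\|\le\gamma(\|\zeta_\theta\|+\|\zeta_{\theta^*}\|)$.

For necessity we repeat the proof of Theorem 2 with $\xi^{-t}$ replaced by
$e^{st}$, where $\xi=1/(s+1)$. The filters are stable, so they map signals which
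tend to zero into signals which tend to zero, and their response to an exogenous
mode differs from the steady-state response by a vanishing term. Lemma 2 now
gives $\win{g}{n+r}\to0$, from which $g\to0$ follows because $E'g\to0$ (and
likewise for $u$ in Step 3). In Step 3 we use $q\chi$, which satisfies
$\frac{d}{dt}(q\chi)=(1/\xi-1)\,q\chi$ and can be given a non-zero initial
value. $\Box$

\section{Two Examples}

First consider the family of unstable, non-minimum phase plants used in
\cite{miller}:
\[
A=1+a_1q+a_2q^2,\quad B=b_1q+b_2q^2,\qquad
(a_1,a_2,b_1,b_2)\in[0,2]\times[1,3]\times[0,1]\times[-5,-2].
\]
Fix any $r$, and admit every exosystem polynomial of degree $r$ with its zeros
on the unit circle. The zeros of $B$ lie in $[0,\frac12]$, where $A\ge1$, so
Assumption 1 holds and $\ul$ can be any number in $(0,1)$. With $r=5$, for
instance, one controller rejects a constant plus two sinusoids of arbitrary
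amplitudes and frequencies for every plant in the family. The decay rate and the
noise gain do not deteriorate as the frequencies approach zero or each other.

Second, let $\cS$ consist of just the two triples
\[
\theta=(1,\;q+q^2,\;1-q),\qquad\theta'=(1,\;q,\;1+q).
\]
Both plants are stable, and each triple by itself is regulated by an LTI
controller. However, $B(-1)=E'(-1)=0$, so by Theorem 2 no controller regulates
both. The data $y=0$, $u=(-1)^t$ may mean that $\theta'$ is being regulated
successfully, or that $\theta$ is being driven needlessly at its zero.

\section{Summary and Conclusions}

For square plants and exosystems ranging over a compact set, we have determined
exactly when robust adaptive regulation is possible. Whenever it is possible in
the asymptotic sense of Section 5, it is possible with a uniform exponential
rate and a linear noise gain, and this needs no excitation. The controller is a
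certainty equivalence law driven by a scale-invariant projection, as in
\cite{miller}, with the scale taken to be the distance from a steady state.

The results have limits. Upper bounds on the orders of the plant and the
exosystem are required. The constants come from compactness and a packing
number, so they may be very large, and we make no claim that the projection can
be computed in polynomial time. A plant with more inputs than outputs is covered
only if a fixed precompensator squares it down so that Assumption 1 holds; the
exact solvability condition for such plants remains open.

\section{Appendix}

\noindent{\bf Proof of Proposition 1:}
Let $\theta^\circ$ belong to $\cC(t)$ for all $t\in[a,b)$. After the first reset
in $[a,b)$, if there is one, $\theta^\circ$ belongs to $\cS(t)$ for the rest of
the interval, so every later reset in $[a,b)$ is a periodic one. Hence there are
at most $2+(b-a)/N$ resets, and the other steps form at most $3+(b-a)/N$ runs of
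consecutive steps.

Within a run the sets $\cS(t)$ are nested. Suppose that $t<t'$ lie in the same
run and that the estimate moves by more than $\eps$ at step $t$. Since
$\hth(t')\in\cS(t')\subset\cS(t+1)$, the nearest point property gives
\[
\|\hth(t')-\hth(t)\|\ge\|\hth(t+1)-\hth(t)\|>\eps.
\]
So the estimates from which a move of more than $\eps$ is made are more than
$\eps$ apart, and a run contains at most $M(\eps)$ such moves. The only other
step of a run which can fail to be regular is the first. Adding the resets
gives the stated bound. $\Box$

\medskip
\noindent{\bf Proof of Lemma 1:}
Let $z$ be a complex number with $|z|\ge\ul$, and put $\xi=1/z$. Consider the
equation $F_\theta\zeta+Gv=z\zeta$, and write $y_0:=C_\theta\zeta$. The equation
says that the $i$th blocks of the two parts of $\zeta$ are $\xi^iy_0$ and
$\xi^iv$, and then $y_0=C_\theta\zeta$ reads $E(\xi)A(\xi)y_0=B(\xi)v$. Thus the
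kernel of $[F_\theta-zI\;\;G]$ is isomorphic to that of
$[E(\xi)A(\xi)\;\;-B(\xi)]$. The latter matrix has rank $m$: use the choice of
$\ul$ if $E(\xi)\ne0$, and Assumption 1(ii) if $E(\xi)=0$. So the kernel has
dimension $m$, which means that $[F_\theta-zI\;\;G]$ has full row rank.

Hence $(F_\theta/\ul,\,G/\ul)$ is stabilizable. Let $P_\theta$ be the
stabilizing solution of its discrete-time algebraic Riccati equation with
identity weights, and let $K_\theta$ be the optimal gain. Then
\[
P_\theta=I+K_\theta^TK_\theta+\ul^{-2}\Lambda_\theta^TP_\theta\Lambda_\theta,
\]
which gives both inequalities. At this solution the derivative of the Riccati
equation is the Lyapunov operator of a stable matrix, so it is invertible.
Continuity follows from the implicit function theorem and the uniqueness of the
stabilizing solution.

In continuous time the same rank computation, with ${\rm Re}\,z\ge1-\alpha$,
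shows that $(F_\theta-I+\alpha I,\,G)$ is stabilizable. The continuous-time
Riccati equation then gives continuous $K_\theta$ and $P_\theta>0$ for which
$e^{\alpha t}|x(t)|_\theta$ is non-increasing along
$\dot x=(F_\theta-I+GK_\theta)x$. Multiplying by a constant ensures
$P_\theta\ge I$. $\Box$

\medskip
\noindent{\bf Proof of Lemma 2:}
Write $g_i$ for $q^ig$. The vectors $\win{Bg}{r}$ and $\win{Eg}{n}$ are linear
functions of $(g_1,\dots,g_{n+r})$, and it suffices to show that this linear map
is injective. So suppose that both vectors vanish. Since $E_r\ne0$, we can
extend $(g_i)$ to all $i\ge1$ so that $(Eg)_i=0$ for every $i\ge1$; here $q$
acts by increasing the index. The sequence $Bg$ satisfies the same recurrence of
order $r$, and its first $r$ terms are zero, so $Bg=0$. As $\det B$ and $E$ are
coprime, there are scalar polynomials $X$ and $Y$ with $X\det B+YE=1$. Therefore
\[
g=X\adj(B)\,Bg+YEg=0.
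\]
The smallest singular value of the map is continuous in $(B,E)$. Under
Assumption 1 it is positive on a compact set, which gives a uniform constant.
$\Box$

\end{document}
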